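\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ME}{\mathcal{E}}
\newcommand{\ML}{\mathcal{L}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\MC}{\mathcal{C}}
\newcommand{\MD}{\mathcal{M}_{\mathrm{Dol}}}
\newcommand{\MH}{\mathcal{M}_{\mathrm{Hit}}}
\newcommand{\BMD}{\overline{\mathcal{M}}_{\mathrm{Dol}}}
\newcommand{\BMH}{\overline{\mathcal{M}}_{\mathrm{Hit}}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\BXi}{\overline{\Xi}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\tL}{\widetilde{\mathcal{L}}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\epsilon}
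\newcommand{\lam}{\lambda}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[The continuity locus of the Kobayashi--Hitchin map]{The Continuity Locus of the\\ Compactified Kobayashi--Hitchin Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kobayashi--Hitchin correspondence for $\SL(2,\C)$ extends to a map $\BXi$ from the algebraic compactification of the Dolbeault moduli space to the compactification of the Hitchin moduli space by limiting configurations. He, Mazzeo, Na and Wentworth showed that $\BXi$ has discontinuities over the discriminant locus. We determine exactly the set of points at which it is continuous. At each boundary point with irreducible spectral curve we also find all limits of solutions. They are parametrized by a box of real weights, and this describes, over such points, the smallest compactification dominating both. The continuity criterion extends to integral spectral curves in every rank.
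\end{abstract}

\maketitle

\section{Introduction}

Fix a compact Riemann surface $\Sigma$ whose genus $g$ is at least two. Hitchin \cite{Hi} constructed a homeomorphism $\Xi:\MD\to\MH$ from the moduli space of polystable $\SL(2,\C)$ Higgs bundles on $\Sigma$ to the moduli space of solutions of the self-duality equations. Each side has its own compactification. The boundary of $\BMD$ consists of the $\C^*$ orbits of Higgs bundles $(\ME,\vp)$ for which $q=-\det\vp$ is nonzero \cite{Ha}. The boundary of $\BMH$ consists of limiting configurations, which solve the decoupled equations away from the zeros of $q$. Mazzeo--Swoboda--Weiss--Witt \cite{MSWW} and Mochizuki \cite{Mo} proved that $\Xi(\ME,t\vp)$ converges as $t\to\infty$, and these limits define an extension
\[
\BXi:\BMD\longrightarrow\BMH .
\]

He, Mazzeo, Na and Wentworth \cite{HMNW} showed that $\BXi$ is a homeomorphism over the differentials with simple zeros (see also \cite{OSWW}). Over the discriminant locus they studied the restriction $\BXi_q$ to the multiples of a fixed $q$. Call $q$ \emph{reducible} if it is the square of an abelian differential, and \emph{irreducible} otherwise. They found that $\BXi_q$ is continuous if all zeros of $q$ have odd order. For irreducible $q$ with a zero of even order they exhibited points with several, finitely many, limits, and they found discontinuities for reducible $q$ as well. They also raised the possibility of a compactification dominating both $\BMD$ and $\BMH$.

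This leaves open the behavior of $\BXi$ when $q$ varies and its zeros collide, and it leaves open what the full set of limits is. Our first result decides continuity at every boundary point. When $q=\omega^2$, write $L_\pm=\ker(\vp\mp\omega)$.

\begin{theorem}\label{thm:A}
Let $(\ME,\vp)$ be a polystable $\SL(2,\C)$ Higgs bundle with $q\neq0$. The map $\BXi:\BMD\to\BMH$ is continuous at the corresponding boundary point if and only if one of the following holds:
\begin{itemize}
\item[(i)] $q$ is irreducible, and $\vp(p)\neq0$ at every zero $p$ of $q$ of even order;
\item[(ii)] $q$ is reducible and vanishes at only one point;
\item[(iii)] $q$ is reducible, $\vp$ vanishes nowhere, and $\deg L_+=\deg L_-$.
\end{itemize}
\end{theorem}

Let $\hM\subset\BMD\times\BMH$ be the closure of the graph of $\Xi$. It is the smallest compactification which dominates both factors. Its fiber $\MC(\xi)\subset\BMH$ over the boundary point defined by $\xi=(\ME,\vp)$ is the set of all limits of solutions approaching that point.

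To describe this fiber, let $\tS$ be the normalization of the spectral curve, let $\Lambda$ be the divisor of the tautological section on $\tS$, and let $\tL$ be the pull-back to $\tS$ of the spectral sheaf, modulo torsion. Let $d_p$ be the order of vanishing of $\vp$ at $p$. These orders index the strata of the Hitchin fiber \cite{Ho}. Assign a real number $w_y$ to each point $y\in\tS$ over a zero $p$ of $q$, in such a way that $\sum_{y\mapsto p}w_y=d_p$. For irreducible $q$, the bundle $\tL$ with parabolic weights $w-\frac12\Lambda$ has degree zero, and its flat metric pushes forward to a limiting configuration $\eta_w$.

\begin{theorem}\label{thm:B}
If $q$ is irreducible, then
\[
\MC(\xi)=\Bigl\{\eta_w\ \Big|\ w_y\geq0\text{ for all }y,\quad \sum_{y\mapsto p}w_y=d_p\text{ for all }p\Bigr\}.
\]
Thus $\MC(\xi)$ is the image of the box $\prod_p[0,d_p]$, the product being over the zeros of even order, under a finite-to-one map. Every point of $\MC(\xi)$ is the limit of a sequence $\Xi(\ME_i,t_i\vp_i)$ with $(\ME_i,\vp_i)\to\xi$ and $\det\vp_i=\det\vp$.
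\end{theorem}

The limits found in \cite{HMNW} are the integral points of this box and its center. Two statements there need an extra hypothesis, which their proofs use. The divisor $D$ in \cite[Thm.\ 1.2(2)]{HMNW} must meet a zero of even order, and the discontinuity in \cite[Thm.\ 1.3]{HMNW} requires $q$ to have two distinct zeros. This is shown by cases (i) and (ii) of Theorem \ref{thm:A}. For reducible $q$ we bound $\MC(\xi)$ and decide when it is a point, but we do not compute it in general.

The analysis behind these results works in every rank.

\begin{theorem}\label{thm:C}
Let $\xi$ be an $\SL(n,\C)$ Higgs bundle whose spectral curve $S$ is reduced and irreducible, with spectral sheaf $\ML$. Consider all sequences $(\ME_i,\vp_i)\to\xi$ and $t_i\to\infty$.
\begin{itemize}
\item[(i)] Suppose $\ML$ is locally free at each point where $S$ has more than one branch. Then the harmonic metrics of $(\ME_i,t_i\vp_i)$ converge, smoothly on compact sets away from the zeros of the discriminant, to a decoupled metric which depends only on $\xi$.
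\item[(ii)] Otherwise these sequences produce uncountably many inequivalent limiting configurations, even if all $(\ME_i,\vp_i)$ are required to have spectral curve $S$.
\end{itemize}
\end{theorem}

The closest earlier results in higher rank are those of Mochizuki and Szab\'o \cite{MS}. They prove convergence along a single ray when $S$ has one branch at every point. They also prove convergence when $\ML$ is the direct image of a line bundle on $\tS$, uniformly in families which admit a simultaneous normalization. In that case they obtain an exponential rate, as do He--Horn--Li \cite{HHL} along certain further rays in rank two. We prove no rates, but we allow arbitrary deformations of the spectral curve.

The main step is a maximum principle on a disc in which branch points collide. We map a companion Higgs bundle into the given one, give the former a harmonic metric compatible with a symmetric pairing, and use the subharmonicity of the norm of the map. The use of symmetric pairings to control large solutions is due to Li--Mochizuki \cite{LM} and Mochizuki--Szab\'o \cite{MS}. This step confines the weights. To show that all the permitted weights occur, we apply a degree argument to degenerations of the kind studied in \cite{HMNW}.

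Section \ref{sec:back} fixes notation and recalls the estimates we use. Section \ref{sec:cpt} proves the compactness theorem, and Section \ref{sec:def} explains how to follow weights in families. Irreducible and reducible spectral curves are treated in Sections \ref{sec:irr} and \ref{sec:red}, and the theorems above are deduced in Section \ref{sec:main}. The Appendix proves two facts about modules over plane curve singularities.

\section{Background on Higgs bundles and harmonic metrics}\label{sec:back}

This section collects the definitions and known results that are needed later.

\subsection{Higgs bundles and spectral data}
Let $E$ be the trivial smooth bundle of rank $n$. A Higgs bundle $\xi=(\ME,\vp)$ is a holomorphic structure on $E$ inducing the trivial one on $\det E$, together with a traceless holomorphic Higgs field. Convergence of Higgs bundles means $C^\infty$ convergence. Metrics on $E$ have determinant one. For polystable $\xi$ and $t>0$, let $h_{\xi,t}$ be a harmonic metric for $(\ME,t\vp)$, that is, a solution of
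\[
F_h+t^2[\vp,\vp^{\dagger}]=0
\]
\cite{Hi,Si1}. On the open set of stable Higgs bundles it is unique and depends continuously on $(\xi,t)$.

The spectral curve $\pi:S\to\Sigma$ is always assumed to be reduced. It carries a rank one torsion free sheaf $\ML$ with $\pi_*\ML=\ME$ \cite{BNR}. If $S$ is irreducible, then $\xi$ is stable. Let $Z\subset\Sigma$ be the finite set where eigenvalues of $\vp$ coincide, and put $\Sigma^\circ=\Sigma\setminus Z$ and $S^\circ=\pi^{-1}(\Sigma^\circ)$. A point $y\in S^\circ$ determines an eigenprojection $\Pi_y$, whose image we identify with the fiber of $\ML$. Let $\nu:\tS\to S$ be the normalization, let $\tZ\subset\tS$ be the preimage of $Z$, and put $\tL=\nu^*\ML/\text{torsion}$. The points of $\nu^{-1}(x)$ are the \emph{branches} at $x$.

Choose small disjoint coordinate discs $\{|z|<3\}$ centered at the points $p\in Z$, and put $U_p=\{|z|<1\}$. On each disc write $\vp=\Phi\,dz$ and $P(z,\lam)=\det(\lam-\Phi)$, and let $P'=\partial P/\partial\lam$. A generic local holomorphic section $v$ of $\ME$ generates $\tL$ at every point over $p$. We fix such a $v$, and shrink the disc so that $v$ generates $\tL$ over all of it. For $x\in\pi^{-1}(p)$ set
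\begin{equation}\label{eq:d}
d_x=\dim\ML_x/\MO_{S,x}v=\dim(\nu_*\MO_{\tS}/\MO_S)_x-\dim(\nu_*\tL/\ML)_x .
\end{equation}
This is independent of $v$, and it vanishes exactly when $\ML$ is locally free at $x$.

Over the disc, $\ME=\bigoplus_x\ME^x$, where $\ME^x$ is the invariant subbundle belonging to the sheets through $x$. Let $n_x$ be its rank and $v_x$ the component of $v$ in it. Then $d_x$ is the order at $z=0$ of
\begin{equation}\label{eq:wedge}
v_x\wedge\Phi v_x\wedge\dots\wedge\Phi^{n_x-1}v_x ,
\end{equation}
and this section has no other zeros. If $n=2$, there is one point $x$ over $p$. Since a nonzero traceless $2\times2$ matrix has a cyclic vector, we then have $d_x=d_p=\ord_p\vp$.

\subsection{The two compactifications}\label{ss:cpt}
Let $n=2$. We use only the following properties of the spaces in \cite[Sec.\ 4]{HMNW}.

A sequence in $\MD$ converges to the boundary point $[\xi]\in\BMD$ if and only if it can be represented as $(\ME_i,t_i\vp_i)$, with $(\ME_i,\vp_i)\to\xi$ polystable, $t_i\in\C^*$ and $|t_i|\to\infty$. Smoothly convergent representatives exist because $\Xi$ is a homeomorphism.

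The space $\BMH$ is compact, Hausdorff and first countable. Its boundary points are limiting configurations modulo unitary gauge transformations and the action of $\C^*$ on the Higgs field. A divergent sequence of solutions tends to such a point if it converges to it smoothly on each compact subset of $\Sigma^\circ$, after gauge transformations and rescalings of the Higgs field by elements of $\C^*$. In particular the phases of the $t_i$ play no role, and we take $t_i>0$.

\subsection{Local estimates}
Let $s$ be a holomorphic section of a harmonic bundle with Higgs field $\Theta\,dz$. Hitchin's equation gives the standard inequality \cite{Si2}
\begin{equation}\label{eq:boch}
\partial_z\partial_{\bar z}\log|s|^2\geq\frac{|\Theta^\dagger s|^2-|\Theta s|^2}{|s|^2}.
\end{equation}
If $s$ is everywhere an eigenvector, then $|\Theta^\dagger s||s|\geq|\langle s,\Theta s\rangle|=|\Theta s||s|$. This proves the following. Homomorphisms are given the Hilbert--Schmidt norm.

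\begin{lemma}\label{lem:sub}
If a holomorphic section $s$ of a harmonic bundle spans a line preserved by the Higgs field, then $\log|s|$ is subharmonic. In particular this holds for a morphism of Higgs bundles between two harmonic bundles.
\end{lemma}

\begin{theorem}[{\cite[Sec.\ 2]{Mo}}]\label{thm:orth}
Let $\Phi$ be a holomorphic $n\times n$ matrix on a disc, whose eigenvalues have modulus at most $M$ and mutual distance at least $1/M$. Let $t\geq1$ and let $h$ be harmonic for $t\Phi\,dz$. On a smaller disc, each eigenprojection satisfies
\[
0\leq\log|\Pi|_h\leq Ce^{-\ep t},
\]
where $C,\ep>0$ depend only on $n$, $M$ and the two discs. Equivalently, distinct eigenlines are orthogonal up to an exponentially small error.
\end{theorem}

Since the uniformity matters, we recall the argument. On an intermediate disc, Simpson's main estimate bounds $|\Phi|_h$ in terms of these data. This bounds $|\Pi|$, and also the inverse of $\Phi-\lam$ on the quotient by the eigenline. For a unit eigenvector $e$ we have $[\Phi,\Pi^\dagger]e=(\Phi-\lam)\Pi^\dagger e$, and $\Pi^\dagger e$ has distance $(|\Pi|^2-1)^{1/2}$ from the eigenline. Hence \eqref{eq:boch} gives $\Delta\log|\Pi|\geq ct^2\log|\Pi|$, and the maximum principle gives the estimate.

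\begin{theorem}[{\cite[Thm.\ 1.5]{LM}}]\label{thm:LM}
Let $(F,\theta)$ be a Higgs bundle on any Riemann surface, with generically distinct eigenvalues. Suppose that $\theta$ is self-adjoint for a nondegenerate holomorphic symmetric pairing. Then there is a harmonic metric for which the induced isomorphism $F\to F^*$ is an isometry.
\end{theorem}

\section{Weights and compactness}\label{sec:cpt}

In this section we show that the harmonic metrics along any sequence approaching a boundary point subconverge, and we bound the weights of the limit.

\subsection{Decoupled metrics}
A metric on $E|_{\Sigma^\circ}$ is \emph{decoupled} for $\xi$ if the eigenlines of $\vp$ are orthogonal and the induced metric on $\ML|_{S^\circ}$ is flat. Its Chern connection and $\vp$ form a limiting configuration. For any metric $h$, define a function on the part of $S^\circ$ over the discs by
\begin{equation}\label{eq:u}
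u_h(y)=\log|\Pi_yv|_h+\tfrac12\log|P'(y)| .
\end{equation}
If $h$ is decoupled, then $u_h$ is harmonic.

\begin{definition}
A decoupled metric $h$ has \emph{weights} $w\in\R^{\tZ}$ if $u_h-w_y\log|\zeta|$ is bounded near each $y\in\tZ$, where $\zeta$ is a coordinate on $\tS$ centered at $y$.
\end{definition}

Equivalently, a generator of $\tL$ at $y$ has norm comparable to $|\zeta|^{\chi_y}$, where $\chi_y=w_y-\frac12\ord_yP'$. So the weights do not depend on $z$ or $v$. The holonomy of $\ML|_{S^\circ}$ around $y$ is $e^{-2\pi\sqrt{-1}\chi_y}$. When $n=2$ we have $\chi=w-\frac12\Lambda$, as in the Introduction.

\begin{lemma}\label{lem:unique}
Decoupled metrics with the same weights $w$ define the same limiting configuration $\eta_w$, and they are equal if $S$ is irreducible. On a bounded set of weights, the map from $w$ to the class of $\eta_w$ modulo gauge transformations and $\C^*$ is finite-to-one.
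\end{lemma}

\begin{proof}
The logarithm of the ratio of two such metrics on $\ML$ is a bounded harmonic function on $S^\circ$, so it is locally constant. The metrics therefore differ by an automorphism of $\xi|_{\Sigma^\circ}$. If $S^\circ$ is connected, the condition on determinants makes them equal. An equivalence between $\eta_{w}$ and $c\cdot\eta_{w'}$ matches the holonomies around the points of $\tZ$, up to a permutation. Given $w$, this leaves finitely many possibilities for $w'$ modulo $\mathbb Z^{\tZ}$.
\end{proof}

\subsection{Convergence away from $Z$}

\begin{lemma}\label{lem:loc}
Let $\Phi_i\to\Phi$ be holomorphic matrices on a disc on which $\Phi$ has distinct eigenvalues. Let $t_i\to\infty$, let $h_i$ be harmonic for $t_i\Phi_i\,dz$, and let $e_{1,i},\dots,e_{n,i}$ be a holomorphic frame of eigenvectors of $\Phi_i$.
\begin{itemize}
\item[(i)] On a smaller disc, $\log|e_{j,i}|_{h_i}$ differs from a harmonic function by $o(1)$.
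\item[(ii)] If these functions are locally uniformly bounded, the Gram matrices $H_i$ of the frames subconverge in $C^\infty_\loc$ to a flat diagonal metric.
\end{itemize}
\end{lemma}

\begin{proof}
We drop the index $i$. Let $e_j^*$ be the dual frame. The functions $\log|e_j|$ and $\log|e_j^*|$ are subharmonic by Lemma \ref{lem:sub}. Their sum is $\log|\Pi_j|$, which is $o(1)$ by Theorem \ref{thm:orth}. Let $f$ be harmonic on the smaller disc with the same boundary values as $\log|e_j|$. Then $\log|e_j|\leq f$ and $\log|e^*_j|\leq-f+o(1)$, which proves (i).

In (ii), $H$ and $H^{-1}$ are locally bounded, and the off-diagonal entries of $H$ are exponentially small in $t$. In our frame $\Phi$ is diagonal, and the equation reads
\[
\partial_{\bar z}(H^{-1}\partial_zH)=t^2\bigl[\Phi,H^{-1}[\overline\Phi,H]\bigr].
\]
So the curvature tends to zero. By Uhlenbeck's theorem \cite{Uh} there are local unitary frames in which the connection form is bounded in $W^{1,4}$. The $e_j$ are bounded and holomorphic, so they, and hence $H$, are locally bounded in $W^{2,4}$. Elliptic estimates now bound each local $C^k$ norm of $H$ by a power of $t$. By interpolation, the off-diagonal entries decay exponentially in each $C^k$, and then so does the right side of the equation. A second application of elliptic estimates bounds $H$ in each $C^k$, and (ii) follows.
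\end{proof}

\subsection{A maximum principle across $Z$}
In the next statement, nothing is assumed about the way in which the branch points of $\Phi_i$ approach the origin.

\begin{proposition}\label{prop:max}
Let $\Phi_i\to\Phi$ be holomorphic matrices on a disc $U$, such that $\Phi$ has distinct eigenvalues on $U\setminus\{0\}$. Let $t_i\to\infty$, let $h_i$ be harmonic for $t_i\Phi_i\,dz$, and let $v_i\not\equiv0$ be holomorphic sections. Then there are subharmonic functions $\rho_i$ on all of $U$ such that
\[
e^{2\rho_i}=(1+o(1))\sum_{j=1}^n|P_i'(\lam_j)|\,|\Pi_jv_i|^2_{h_i}
\]
locally uniformly on $U\setminus\{0\}$. Here $P_i$, $\lam_j$ and $\Pi_j$ are the characteristic polynomial, eigenvalues and eigenprojections of $\Phi_i$.
\end{proposition}

\begin{proof}
Let $F_i=\MO_U[\lam]/(P_i)$, with Higgs field $t_i\lam\,dz$. Define $\beta(a,b)$ to be the coefficient of $\lam^{n-1}$ in the remainder of $ab$ modulo $P_i$. This pairing is symmetric and nondegenerate on all of $U$, and $\lam$ is self-adjoint for it. Give $F_i$ the metric of Theorem \ref{thm:LM}. The map
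\[
f_i:F_i\longrightarrow\MO_U^n,\qquad a\longmapsto a(\Phi_i)v_i,
\]
is a morphism of Higgs bundles. By Lemma \ref{lem:sub}, $\rho_i=\log|f_i|$ is subharmonic.

Where the eigenvalues are distinct, $\beta(a,b)=\sum_ja(\lam_j)b(\lam_j)/P_i'(\lam_j)$. Let $\varepsilon_j\in F_i$ take the value $P_i'(\lam_j)^{1/2}$ at $\lam_j$ and vanish at the other roots. These eigenvectors are orthonormal for $\beta$, so the isometry $F_i\to F_i^*$ sends them to the dual basis. Thus $|\varepsilon_j|^2=|\varepsilon_j||\varepsilon_j^*|$ is the norm of an eigenprojection of $F_i$. By Theorem \ref{thm:orth}, the Gram matrix of the $\varepsilon_j$ tends to the identity, locally uniformly on $U\setminus\{0\}$ (compare \cite[Sec.\ 3]{MS}). Since $f_i(\varepsilon_j)=P_i'(\lam_j)^{1/2}\Pi_jv_i$, the formula follows.
\end{proof}

\subsection{The compactness theorem}
From now on we assume that $S$ is irreducible or that $n=2$. The same is then true for nearby Higgs bundles.

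\begin{theorem}\label{thm:cpt}
Let $\xi_i\to\xi$ be polystable Higgs bundles, let $t_i\to\infty$, and put $h_i=h_{\xi_i,t_i}$. After passing to a subsequence, there is a decoupled metric $h$ for $\xi$, with weights $w$ satisfying
\begin{equation}\label{eq:sum}
\sum_{y\in\nu^{-1}(x)}w_y=d_x\qquad\text{for all }x\in\pi^{-1}(Z),
\end{equation}
such that the following holds.
\begin{itemize}
\item[(i)] If $S$ is irreducible, then $h_i\to h$ in $C^\infty_\loc(\Sigma^\circ)$ and $w\geq0$.
\item[(ii)] If $S$ is reducible, then $\gamma_i^*h_i\to h$ in $C^\infty_\loc(\Sigma^\circ)$, where $\gamma_i$ acts on the two eigenlines of $\vp_i$ by mutually inverse positive constants. Moreover $w\geq0$ on at least one component of $\tS$.
\end{itemize}
\end{theorem}

Here and below, over a compact subset of $\Sigma^\circ$ and for large $i$, we identify the spectral curve of $\xi_i$ with $S$ by matching nearby eigenvalues. In (ii), $\gamma_i$ is an automorphism of $\xi_i$ over such a set. So in both cases the rescaled solutions converge to $\eta_w$ up to gauge.

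\begin{proof}
\emph{Step 1: an upper bound.} Fix a smooth metric $h_0$ on $E$. For $y\in S^\circ$ put $b_i(y)=\log(|e|_{h_i}/|e|_{h_0})$, where $e$ is the corresponding eigenvector of $\vp_i$. Local holomorphic frames for $\ME_i$ can be chosen to converge smoothly to given ones for $\ME$. By Lemma \ref{lem:loc}(i), $b_i$ is locally the sum of a harmonic function and a uniformly bounded one. Since $\det h_i=1$ and the eigenlines are almost orthogonal,
\begin{equation}\label{eq:trace}
\sum_{\pi(y)=z}b_i(y)=O(1)
\end{equation}
locally uniformly on $\Sigma^\circ$.

Let $\Omega$ be the complement in $\Sigma$ of the discs $\{|z|<\frac12\}$, and let $N_i$ be the maximum of $b_i$ on $\pi^{-1}(\Omega)$. On each $U_p$ choose holomorphic sections $v_i$ of $\ME_i$ converging to $v$, and define $u_i$ by \eqref{eq:u} using $\vp_i$, $v_i$ and $h_i$. Then $u_i-b_i$ is locally uniformly bounded over $U_p\setminus\{p\}$. The functions $\rho_i$ of Proposition \ref{prop:max} therefore satisfy $\rho_i\leq N_i+C$ on $|z|=\frac12$, and by the maximum principle also inside. Hence
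\begin{equation}\label{eq:upper}
u_i\leq N_i+C+o(1)
\end{equation}
over each compact subset of $\{0<|z|\leq\frac12\}$, with $C$ independent of the subset. In particular $b_i-N_i$ is locally uniformly bounded above on $S^\circ$.

\emph{Step 2: convergence.} Pass to a subsequence so that points at which $N_i$ is attained converge, and let $S'$ be the component of $S^\circ$ containing the limit. By Harnack's inequality, $b_i-N_i$ is locally uniformly bounded on $S'$.

If $S$ is irreducible, then $S'=S^\circ$, and \eqref{eq:trace} shows that $N_i$ is bounded. Lemma \ref{lem:loc}(ii) gives a subsequence of $h_i$ converging to a decoupled metric $h$. If $S$ is reducible, then $n=2$, and \eqref{eq:trace} shows that $b_i+N_i$ is locally uniformly bounded on the other component. Let $\gamma_i$ act by $e^{-N_i}$ on the eigenline of $S'$ and by $e^{N_i}$ on the other. The same lemma then applies to $\gamma_i^*h_i$.

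In both cases \eqref{eq:upper} shows that the harmonic function $u_h$ is bounded above near each puncture $y$ of $S'$. By B\^ocher's theorem, $u_h=w_y\log|\zeta|+O(1)$ with $w_y\geq0$.

\emph{Step 3: the sum of the weights.} If $n=2$, the sum of the values of $u_h$ on the two sheets is $\log|v\wedge\Phi v|=d_p\log|z|+O(1)$. So $h$ has weights on all of $\tZ$, and \eqref{eq:sum} holds.

It remains to prove \eqref{eq:sum} for irreducible $S$ and any $n$. The splitting $\ME=\bigoplus\ME^x$ over $U_p$ is the limit of invariant splittings $\ME_i=\bigoplus\ME_i^x$. Choose holomorphic frames $s_{x,i}$ of $\det\ME_i^x$ converging to a frame $s_x$ of $\det\ME^x$. By Lemma \ref{lem:sub}, applied to $\bigwedge^{n_x}\ME_i$, the functions $\log|s_{x,i}|_{h_i}$ are subharmonic. They converge on $|z|=\frac12$, so each $\log|s_x|_h$ is bounded above near $p$. The sum of these functions over $x$ is bounded, since $\det h=1$ and the splitting is $h$-orthogonal. Hence each of them is bounded.

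The logarithm of the norm of \eqref{eq:wedge} is therefore $d_x\log|z|+O(1)$. By the Vandermonde formula it is also, up to $O(1)$, the sum of the values of $u_h$ on the $n_x$ sheets through $x$. A branch $y$ with ramification index $m$ consists of $m$ sheets, on which $|\zeta|^m\asymp|z|$. It thus contributes $w_y\log|z|+O(1)$ to this sum, and \eqref{eq:sum} follows.
\end{proof}

\begin{definition}
A \emph{limit metric} of $\xi$ is a metric $h$ obtained as in Theorem \ref{thm:cpt} from some sequence $(\xi_i,t_i)$. We write $W(\xi)\subset\R^{\tZ}$ for the set of weights of limit metrics.
\end{definition}

\section{Deformations and fluxes}\label{sec:def}

We now give methods for producing elements of $W(\xi)$. The Higgs bundle $\xi$, the discs and the sections $v$ are fixed throughout this section.

\subsection{Fluxes}
For $y\in\tZ$, let $c_y\subset\tS$ be the loop around $y$ lying over the circle $|z|=\frac12$. Let $\xi'$ be close to $\xi$, and let $h'$ be a metric defined near these circles. Define $u'$ by \eqref{eq:u}, using $h'$, the eigenprojections and characteristic polynomial of $\vp'$, and the fixed smooth section $v$. The \emph{flux} of $h'$ is the vector with components
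\[
\mu_y(\xi',h')=\frac1{2\pi}\int_{c_y}*\,du' .
\]
It is continuous in $(\xi',h')$, and it is unchanged by the rescalings $\gamma_i$. If $h$ is decoupled for $\xi$ with weights $w$, then $\mu(\xi,h)=w$. So in Theorem \ref{thm:cpt} we have $\mu(\xi_i,h_i)\to w$.

\begin{lemma}\label{lem:diag}
Let $\xi_k\to\xi$ be polystable, and let $h^k$ be a limit metric of $\xi_k$. Then a subsequence of $\mu(\xi_k,h^k)$ converges to a point of $W(\xi)$.
\end{lemma}

\begin{proof}
By the definition of $h^k$, there are $\xi_k'\to\xi$ and $t_k\geq k$ such that $\mu(\xi_k',h_{\xi_k',t_k})$ is within $1/k$ of $\mu(\xi_k,h^k)$. Apply Theorem \ref{thm:cpt} to $(\xi_k',t_k)$.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $\xi_s$ be a continuous family of stable Higgs bundles, for $s$ near $0\in\R^r$, with $\xi_0=\xi$. Let $f_1,\dots,f_r$ be linear forms on $\R^{\tZ}$, and let $\alpha_j^+\neq\alpha_j^-$ be real numbers. Suppose that for every small $\ep>0$,
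\[
f_j\bigl(\mu(\xi_s,h_{\xi_s,t})\bigr)\longrightarrow\alpha_j^\pm\qquad\text{as }t\to\infty,
\]
uniformly on the face $s_j=\pm\ep$ of $[-\ep,\ep]^r$. Let $\alpha\in\R^r$ have each $\alpha_j$ in the closed interval between $\alpha_j^+$ and $\alpha_j^-$. Then there is $w\in W(\xi)$ with $f_j(w)=\alpha_j$ for all $j$, arising from a sequence in this family.
\end{lemma}

\begin{proof}
Choose points $\alpha^k\to\alpha$ in the interior of the product of the intervals, and take $\ep=1/k$. For a sufficiently large $t_k\geq k$, the continuous function $f_j(\mu(\xi_s,h_{\xi_s,t_k}))-\alpha_j^k$ of $s$ has opposite signs on the two faces $s_j=\pm\ep$, for every $j$. By the Poincar\'e--Miranda theorem these $r$ functions have a common zero $s^k$ in the cube. Apply Theorem \ref{thm:cpt} to $(\xi_{s^k},t_k)$.
\end{proof}

\subsection{Patching local deformations}

\begin{lemma}\label{lem:patch}
Let $S_s$ be a continuous family of $\SL(n,\C)$ spectral curves with $S_0=S$. On each disc $\{|z|<3\}$, let $\Phi_s$ be a continuous family of holomorphic endomorphisms of $\ME$, such that $\Phi_0=\Phi$ and $\Phi_s\,dz$ has spectral curve $S_s$. Then for small $s$ there is a continuous family of Higgs bundles $\xi_s$ with spectral curves $S_s$, such that $\xi_0=\xi$ and $\xi_s=(\ME,\Phi_s\,dz)$ on each $U_p$.
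\end{lemma}

\begin{proof}
On a neighborhood of $\Sigma\setminus\bigcup U_p$, let $\psi_s$ be the Higgs field on $\ME$ which has the eigenlines of $\vp$ and the nearby eigenvalues given by $S_s$. Near an annulus $1\leq|z|\leq2$, put $G_s=\sum_j\Pi_{j,s}\Pi_{j,0}$, where $\Pi_{j,s}$ are the eigenprojections of $\Phi_s$. Then $G_s$ is holomorphic, $G_0=1$, and $G_s\psi_sG_s^{-1}=\Phi_s\,dz$. Let $X_s$ be the traceless part of $\log G_s$. Let $\kappa$ be a cutoff function equal to $1$ near $|z|=1$ and to $0$ near and beyond $|z|=2$. The transform of $(\ME,\psi_s)$ by the gauge transformation $\exp(\kappa X_s)$ agrees with $(\ME,\Phi_s\,dz)$ near $|z|=1$, so the two define a Higgs bundle $\xi_s$.
\end{proof}

Suppose that $S_s=S$, and let $h'$ be a decoupled metric for $\xi_s$ with weights $w'$. The section $v$ is still holomorphic on $U_p$, but it need not generate the line bundle $\tL_s$ of $\xi_s$. Let $k_y$ be its number of zeros inside $c_y$, as a section of $\tL_s$. The function $u'$ is harmonic except for logarithmic singularities at $y$ and at these zeros. Hence
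\begin{equation}\label{eq:flux}
\mu_y(\xi_s,h')=w_y'+k_y .
\end{equation}

\section{Irreducible singular fibers and their limit weights}\label{sec:irr}

In this section $S$ is irreducible and $n$ is arbitrary. Let $x\in S$ have at least two branches, and divide them into nonempty sets $J_1$ and $J_2$. The characteristic polynomial of $\Phi$ on $\ME^x$ factors accordingly as $P_1P_2$. Put
\begin{equation}\label{eq:Mj}
M=\ML_x,\qquad M_1=M/\ker P_2,\qquad M_2=M/\ker P_1,\qquad d_{x,j}=\dim M_j/\MO_{S,x}v .
\end{equation}
Thus $M_j$ is the torsion free quotient of $M$ supported on the branches in $J_j$. By Lemma \ref{lem:ineq}, if $\ML$ is not locally free at $x$, then
\begin{equation}\label{eq:strict}
d_{x,1}<d_x-d_{x,2}.
\end{equation}

\begin{proposition}\label{prop:box}
Let $X$ be a set of points at each of which $S$ has at least two branches and $\ML$ is not locally free. For $x\in X$ choose a division $J_1(x),J_2(x)$ of the branches and a number $\alpha_x\in[d_{x,1},d_x-d_{x,2}]$. Then there is $w\in W(\xi)$ such that
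\[
\sum_{y\in J_1(x)}w_y=\alpha_x\qquad\text{for all }x\in X .
\]
It arises from a sequence of Higgs bundles with spectral curve $S$.
\end{proposition}

\begin{proof}
\emph{Step 1: a local family.} Fix $x\in X$. In a frame of $\ME^x$ adapted to the invariant subbundle $\ker P_2(\Phi)$,
\[
\Phi|_{\ME^x}=\begin{pmatrix}A&0\\ B&A'\end{pmatrix},
\]
where $A$ and $A'$ have characteristic polynomials $P_1$ and $P_2$. Lemma \ref{lem:smooth} gives holomorphic deformations $A_s$ and $A'_s$, with the same characteristic polynomials, which are single Jordan blocks at $z=0$ for $s\neq0$. We may assume that our disc is small enough for them to be defined on it.

For $s\neq0$ and a generic constant matrix $B'$, the matrix with blocks $A_s(0)$, $B(0)+B'$, $A'_s(0)$ is again a single Jordan block. Indeed, it suffices that $B(0)+B'$ does not map the eigenline of $A_s(0)$ into the image of $A_s'(0)-\lam(x)$. The pairs $(s,B')$ for which the matrix is not a single block thus form a proper analytic subset. Restricting to a generic line through the origin, we find a constant $B''$ such that
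\[
\Phi^x_s=\begin{pmatrix}A_s&0\\ B+sB''&A_s'\end{pmatrix}
\]
is a single Jordan block at $z=0$ for all small $s\neq0$. Its spectral sheaf $\ML_s$ is then invertible.

\emph{Step 2: counting zeros.} We claim that for small $s\neq0$,
\begin{equation}\label{eq:count}
\sum_{y\in J_1}k_y=d_{x,1},\qquad\sum_{y\in J_1\cup J_2}k_y=d_x .
\end{equation}
The spectral sheaf of $A_s$ is an invertible sheaf on $\{P_1=0\}$ and is a quotient of $\ML_s$. Its pull-back to the branches in $J_1$ is therefore $\tL_s$. Let $v_1$ be the image of $v$ in this quotient. The number of zeros of $v_1$ on the normalization is the colength of the subsheaf it generates. This is the number of zeros in $|z|<\frac12$ of $\det(v_1,A_sv_1,A_s^2v_1,\dots)$. For $s=0$ this determinant vanishes only at the origin, to order $d_{x,1}$. Hurwitz's theorem gives the first equality. The second follows in the same way from \eqref{eq:wedge}.

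Exchanging $J_1$ and $J_2$ gives a second family, for which $\sum_{y\in J_1}k_y=d_x-d_{x,2}$.

\emph{Step 3: the degree argument.} For real $s_x$, deform $\Phi|_{\ME^x}$ by the first family if $s_x\geq0$ and by the second if $s_x\leq0$. Leave the blocks with $x\notin X$ unchanged. Lemma \ref{lem:patch} gives a continuous family $\xi_s$, for $s$ near $0\in\R^X$, with spectral curve $S$. Put $f_x(w)=\sum_{y\in J_1(x)}w_y$.

Let $s^i\to s$ be points of the face $s_x=\ep$ of a small cube, and let $t_i\to\infty$. Apply Theorem \ref{thm:cpt} at $\xi_s$. Since $\ML_s$ is locally free at $x$, the weights of any limit metric at the branches of $x$ are nonnegative with sum zero, so they vanish. By \eqref{eq:flux} and \eqref{eq:count},
\[
f_x\bigl(\mu(\xi_{s^i},h_{\xi_{s^i},t_i})\bigr)\longrightarrow d_{x,1}.
\]
The face is compact, so the convergence is uniform on it. On the opposite face the limit is $d_x-d_{x,2}$. By \eqref{eq:strict}, Lemma \ref{lem:degree} applies and finishes the proof.
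\end{proof}

\begin{theorem}\label{thm:irr}
If $n=2$ and $q$ is irreducible, then $W(\xi)$ is the set of all $w\geq0$ with $\sum_{y\mapsto p}w_y=d_p$ for each $p\in Z$. Every such $w$ arises from a sequence with fixed $q$.
\end{theorem}

\begin{proof}
One inclusion is Theorem \ref{thm:cpt}. A zero of odd order has one branch, whose weight must be $d_p$. A zero of even order has two smooth branches, and $v$ generates both $M_1$ and $M_2$, so $d_{x,1}=d_{x,2}=0$. Apply Proposition \ref{prop:box} to the zeros of even order with $d_p>0$. If there are none, a constant sequence gives the unique $w$.
\end{proof}

\section{Reducible singular fibers and their limit weights}\label{sec:red}

We now take $n=2$ and $q=\omega^2\neq0$, with $\xi$ polystable. For the structure of these fibers see \cite{GO}.

\subsection{Local description and constraints}
For $p\in Z$ put $m_p=\ord_p\omega$ and $\ell_p=m_p-d_p$, and let $p^\pm\in\tZ$ be the branch with eigenvalue $\pm\omega$. Write $\omega=\lam(z)\,dz$. In a frame whose second vector spans $L_-$,
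\begin{equation}\label{eq:tri}
\Phi=\begin{pmatrix}\lam&0\\ B&-\lam\end{pmatrix},\qquad d_p=\min(m_p,\ord_pB),
\end{equation}
and $L_+$ is spanned by $z^{-d_p}(2\lam,B)$. Hence
\begin{equation}\label{eq:deg}
\deg L_++\deg L_-=-\sum_p\ell_p .
\end{equation}
We also see that $\Pi_+v$ is a section of $L_+$ with a pole of order $\ell_p$, and by symmetry the same holds for $\Pi_-v$.

For $w\in W(\xi)$ put $a_p=w_{p^+}-w_{p^-}$, so that $w_{p^\pm}=(d_p\pm a_p)/2$. In the corresponding flat metric, a local frame of $L_\pm$ has norm comparable to $|z|^{(\ell_p\pm a_p)/2}$. The residue theorem gives $\deg L_\pm+\sum_p(\ell_p\pm a_p)/2=0$, and so
\begin{equation}\label{eq:delta}
\sum_pa_p=\delta:=\deg L_--\deg L_+ .
\end{equation}

\begin{proposition}\label{prop:redcont}
Every $w\in W(\xi)$ satisfies \eqref{eq:delta}, and either $a_p\geq-d_p$ for all $p$, or $a_p\leq d_p$ for all $p$. In particular, $W(\xi)$ is a single point if $Z$ is a single point, or if $\delta=0$ and all $d_p$ vanish.
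\end{proposition}

\begin{proof}
The inequalities restate Theorem \ref{thm:cpt}(ii). If $Z=\{p\}$, then $a_p=\delta$. In the second case the $a_p$ are all nonnegative or all nonpositive, and their sum is zero.
\end{proof}

Along the ray through $\xi$, the weights were computed by Mochizuki.

\begin{theorem}[{\cite{Mo}; see \cite[Sec.\ 7]{HMNW}}]\label{thm:ray}
Let $\xi$ be stable, and choose the sign of $\omega$ so that $\delta\geq0$. As $t\to\infty$, the metrics $h_{\xi,t}$, rescaled by suitable constants on $L_\pm$, converge in $C^\infty_\loc(\Sigma^\circ)$ to a decoupled metric with
\[
a_p=\min\{\ell_p,(m_p+1)c\},
\]
where $c\geq0$ is determined by \eqref{eq:delta}.
\end{theorem}

\subsection{Two deformations}
The first deformation keeps $q$ fixed. Let $1\leq k\leq d_p$, replace $B$ in \eqref{eq:tri} by $B+sz^{d_p-k}$, and apply Lemma \ref{lem:patch}. The subbundle $L_-$ varies continuously, also at $s=0$, so its degree is constant. By \eqref{eq:deg}, the effect for $s\neq0$ is
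\begin{equation}\label{eq:move}
(\ell_p,\ \deg L_+,\ \deg L_-)\longmapsto(\ell_p+k,\ \deg L_+-k,\ \deg L_-).
\end{equation}
The same construction is available with $L_+$ and $L_-$ exchanged.

The second deformation makes $q$ irreducible while preserving one of its zeros.

\begin{lemma}\label{lem:irrdef}
Suppose $g\geq3$, and let $p\in Z$ satisfy $m_p\leq g-1$. There is a continuous family $\xi_s$, for small $s\geq0$, with $\xi_0=\xi$, such that $q_s$ is irreducible for $s>0$, and on $U_p$ the Higgs field $\vp_s$ is $\vp$ times a nowhere vanishing function.
\end{lemma}

\begin{proof}
Let $K$ be the canonical bundle. We have $h^0(K^2(-2m_pp))\geq3g-3-2m_p\geq2$. Choose a quadratic differential $\theta$ in this space which is not a multiple of $\omega^2$. Then $f=\theta/\omega^2$ is a nonconstant meromorphic function, holomorphic at $p$. Put $q_s=(1+sf)\omega^2$. For small $s>0$, the number $-1/s$ is a regular value of $f$. So $1+sf$ has simple zeros, and $q_s$ is not a square.

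On the disc at $p$ take $\Phi_s=(1+sf)^{1/2}\Phi$. At another zero $p'$, put $d=d_{p'}$ and $q_s=Q_s\,dz^2$. The roots of $Q_s$ near the origin can be chosen continuously in the real parameter $s$. Let $R_s$ be the monic polynomial formed from $d$ of them, so that $R_0=z^d$. In the frame $(v,z^{-d}\Phi v)$ take
\[
\Phi_s=\begin{pmatrix}0&Q_s/R_s\\ R_s&0\end{pmatrix}.
\]
Now apply Lemma \ref{lem:patch}.
\end{proof}

\subsection{Discontinuity}

\begin{proposition}\label{prop:reddisc}
Suppose that $Z$ has at least two points, and that $\delta\neq0$ or some $d_p$ is positive. Then the limiting configurations $\eta_w$, $w\in W(\xi)$, are not all equivalent.
\end{proposition}

\begin{proof}
Suppose first that $\xi$ is not stable. Then $\ME=L_+\oplus L_-$, $\deg L_\pm=0$, and all $\ell_p$ vanish. The limit along the ray has trivial holonomy around every zero. Choose zeros $p\neq p'$. Apply \eqref{eq:move} with $k=1$ at $p$, and at $p'$ with $L_+$ and $L_-$ exchanged, as in the genus two example of \cite[Sec.\ 7]{HMNW}. For $s\neq0$ the resulting $\xi_s$ has $\deg L_\pm=-1$, so it is stable with $\delta=0$. By Theorem \ref{thm:ray} it has a limit metric with $w'_{p^+}=(m_p-1)/2$. By \eqref{eq:flux} and Lemma \ref{lem:diag}, some $w\in W(\xi)$ has $w_{p^+}\in(m_p-1)/2+\mathbb Z$. The holonomy of $\eta_w$ around $p^+$ is $-1$, so $\eta_w$ is not the limit along the ray.

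Now let $\xi$ be stable. If $g=2$, then \eqref{eq:deg} and $\deg L_\pm<0$ force $\delta=0$ and $d_p=0$ for all $p$, contrary to assumption. So $g\geq3$. Since $\sum m_p=2g-2$ and there are at least two zeros, some $p$ has $m_p\leq g-1$. Let $\xi_s$, $s\geq0$, be the family of Lemma \ref{lem:irrdef}. On $U_p$ it has the same eigenprojections and the same vanishing order $d_p$ as $\xi$. So for any limit metric of $\xi_s$, the flux $\mu_{p^+}$ equals the weight at $p^+$. By Lemma \ref{lem:unique}, it is enough to show that the values of $w_{p^+}$ on $W(\xi)$ contain an interval of positive length.

\emph{Case 1: $d_p>0$.} Let $\alpha\in[0,d_p]$. By Theorem \ref{thm:irr}, each $\xi_s$ with $s>0$ has a limit metric with weight $\alpha$ at $p^+$. Lemma \ref{lem:diag} gives $w\in W(\xi)$ with $w_{p^+}=\alpha$.

\emph{Case 2: $d_p=0$.} For each $s>0$, Theorem \ref{thm:cpt}(i) shows that $\mu_{p^+}(\xi_s,h_{\xi_s,t})\to0$ as $t\to\infty$. We extend the family to $s<0$. If $\delta\neq0$, put $\xi_s=\xi$. If $\delta=0$, there is $p'\neq p$ with $d_{p'}>0$, and we use \eqref{eq:move} at $p'$ with $k=1$. In either case, for small $s<0$ the Higgs bundle $\xi_s$ is stable and equals $\xi$ on $U_p$. Its numerical invariants do not depend on $s$, and its invariant $\delta$ is nonzero. Since $\ell_p=m_p>0$, Theorem \ref{thm:ray} shows that $\mu_{p^+}(\xi_s,h_{\xi_s,t})$ tends to a nonzero number $\alpha^-$ which is independent of $s<0$. By Lemma \ref{lem:degree} with $r=1$, the weight $w_{p^+}$ takes every value between $0$ and $\alpha^-$.
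\end{proof}

\section{The compactified Kobayashi--Hitchin map}\label{sec:main}

We now translate the results on weights into the theorems of the Introduction.

\begin{proposition}\label{prop:graph}
Let $n=2$. Then $\MC(\xi)=\{\eta_w\mid w\in W(\xi)\}$, and $\BXi$ is continuous at $[\xi]$ if and only if this set is a single point.
\end{proposition}

\begin{proof}
The first assertion follows from the description of convergence in Section \ref{ss:cpt}, Theorem \ref{thm:cpt}, and the uniqueness of limits in $\BMH$. If $\BXi$ is continuous at $[\xi]$, then $\MC(\xi)=\{\BXi[\xi]\}$.

For the converse, note that each boundary value of $\BXi$ is a limit along a ray. So the whole graph of $\BXi$ lies in the closed set $\hM$. Take any sequence in $\BMD$ converging to $[\xi]$, possibly containing boundary points. Every subsequential limit of its image under $\BXi$ lies in $\MC(\xi)$. If $\MC(\xi)$ is a point, then the image converges to $\BXi[\xi]$ by the compactness of $\BMH$.
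\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Combine Proposition \ref{prop:graph}, Theorem \ref{thm:irr} and Lemma \ref{lem:unique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We use the criterion of Proposition \ref{prop:graph}. For irreducible $q$, Theorem \ref{thm:B} shows that $\MC(\xi)$ is a point exactly when $d_p=0$ at every zero of even order. For reducible $q$, it is a point in cases (ii) and (iii) by Proposition \ref{prop:redcont}, and in no other case by Proposition \ref{prop:reddisc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
In case (i), Theorem \ref{thm:cpt} determines every weight. It is $d_x$ if $x$ has one branch, and it is zero if $x$ has several, because then $d_x=0$. By Lemma \ref{lem:unique} there is only one limit metric. Every subsequence has a further subsequence converging to it, so the whole sequence converges. In case (ii), Proposition \ref{prop:box} and \eqref{eq:strict} give uncountably many weights arising from sequences with spectral curve $S$. Lemma \ref{lem:unique} completes the proof.
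\end{proof}

\appendix

\section{Torsion free modules on plane curve singularities}

This appendix proves the two algebraic facts used in Section \ref{sec:irr}. The first is a local form of the density of line bundles in the compactified Jacobian, and the argument is that of \cite{AIK,Re}.

\begin{lemma}\label{lem:smooth}
Let $A(z)$ be a germ of a holomorphic matrix with reduced characteristic polynomial $P$, such that $A(0)$ has only one eigenvalue. There is a holomorphic germ $A_s(z)$, with $A_0=A$ and characteristic polynomial $P$, such that $A_s(0)$ is a single Jordan block for small $s\neq0$.
\end{lemma}

\begin{proof}
Let $C=\{P=0\}$, and let $x$ be its point over $z=0$. The spectral module of $A$ is torsion free of rank one. It is therefore isomorphic to the ideal $I$ of a subscheme $Y_0\subset C$, of some length $k$, supported at $x$. If $k=0$, take $A_s=A$.

The Hilbert scheme of $k$ points in the plane is smooth of dimension $2k$ \cite{Fo}. The subschemes of $C$ are cut out in it locally by $k$ equations, so they form a set of dimension at least $k$ at $Y_0$. Subschemes of length $j$ supported at a given point of the plane form a set of dimension $j-1$ \cite{Br}. Hence the subschemes of $C$ which contain $x$ form a set of dimension at most $k-1$. There is thus a holomorphic arc $Y_s\subset C$ through $Y_0$ with $x\notin Y_s$ for $s\neq0$.

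The ideal sheaf $\mathcal I$ of the total family is flat over the arc, and $\mathcal I/s\mathcal I=I$ is free over $\C\{z\}$. So $\mathcal I$ is free over $\C\{z,s\}$. Lift the given basis of $I$, and let $A_s$ be the matrix of multiplication by $\lam$. Its characteristic polynomial is $P$, because $\mathcal I$ agrees generically with the structure sheaf. For $s\neq0$ the stalk at $x$ is $\MO_{C,x}$, so $A_s(0)$ has a cyclic vector.
\end{proof}

The second fact is a version of the criterion of Goresky--Kottwitz--MacPherson \cite{GKM} for regular points of affine Springer fibers. We give a direct proof.

\begin{lemma}\label{lem:ineq}
In the notation \eqref{eq:Mj}, we have $d_{x,1}+d_{x,2}\leq d_x$. If equality holds, then $M$ is free.
\end{lemma}

\begin{proof}
Let $\MO$ be the local ring of the plane at $x$, and put $R_j=\MO/(P_j)$ and $\iota=\dim\MO/(P_1,P_2)$. Let $M^j=\ker P_j\subset M$. Then $M^1\cap M^2=0$, and $M$ embeds in $M_1\oplus M_2$ with cokernel $Q=M/(M^1\oplus M^2)$. Computing the codimension of $\MO v$ in $M_1\oplus M_2$ in two ways gives
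\[
d_x+\dim Q=d_{x,1}+d_{x,2}+\iota .
\]
Let $A$ be the matrix of $\lam$ on $M_1$. Since $P_2M\subset M^1$, the module $Q$ is a quotient of $M_1/P_2M_1$. The dimension of the latter is the order of $\det P_2(A)$, which is the resultant of $P_1$ and $P_2$ and has order $\iota$. This proves the inequality.

Suppose equality holds. Then $Q=M_1/P_2M_1$, and by symmetry $Q=M_2/P_1M_2$. In particular $M^1=P_2M$ and $M^2=P_1M$. The first description presents $Q$ as the cokernel of the square matrix $\lam-A$ over $R_2$. Its determinant $P_1$ is not a zero divisor in $R_2$, so $\Tor_2^{R_2}(Q,\C)=0$. The second description gives an exact sequence
\[
0\longrightarrow M_2\xrightarrow{\ P_1\ }M_2\longrightarrow Q\longrightarrow0 .
\]
It follows that $P_1$ acts injectively on $\Tor_1^{R_2}(M_2,\C)$. It also acts as zero, so this group vanishes and $M_2\cong R_2$. Hence $Q=M/(P_1,P_2)M$ is cyclic. By Nakayama's lemma $M$ is cyclic, and so it is free over $\MO_{S,x}$.
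\end{proof}

\end{document}
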